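\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\title{Dimension bounds for unitary torus actions with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: Kosniowski's conjecture, unitary manifold, torus action, GKM manifold, equivariant bordism. \\
MSC: 57R85, 57S15, 55N91, 55N22, 52C10}

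\begin{document}

\begin{abstract}
Kosniowski conjectured that the number of isolated fixed points of a circle action on a non-bounding unitary manifold grows at least linearly with the dimension. We prove such a linear bound whenever the action extends to a torus whose rank is proportional to the dimension. We also show that the number of fixed points bounds the dimension for all GKM actions, of any rank, and for circle actions with polynomially bounded weights. We do not prove the conjecture for arbitrary circle actions.
\end{abstract}

\maketitle

\section{Introduction}
A rotation of an even-dimensional sphere can have just two fixed points, however large the dimension is. The situation changes if the action preserves a stable complex structure and the manifold does not bound. Kosniowski showed that two fixed points can then occur only in dimensions $2$ and $6$, and he conjectured that the number $k$ of fixed points is bounded below by a linear function of the dimension $2n$ \cite{Ko}. For general unitary manifolds, it does not seem to be known even whether $k$ tends to infinity with $n$.

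The existing results fall into three groups. The first treats very small values of $k$, see \cite{Ko,PT,Ja,LM}. The second imposes conditions on Chern numbers, see \cite{PT,LL,CKP,GPS}. The third assumes that the circle lies in a torus of maximal or almost maximal rank $r$. L\"u and Tan proved the conjecture for $r=n$ \cite{LT}, Darby obtained the optimal bound $k\ge n+1$ in that case \cite{Da}, and Wen and Ma dealt with $r=n-1$ \cite{WM}.

The difficulty specific to unitary manifolds is that the fixed points carry signs. The fixed point formula for the $\chi_y$-genus, which is the main tool for almost complex manifolds, may therefore cancel term by term. In this paper we assume nothing about the signs or the Chern numbers. We work instead with the congruences between the weights at different fixed points, and study them by means of convexity. This proves the conjecture as soon as $r\ge\varepsilon n$, for any fixed $\varepsilon>0$, and with the constant predicted by Kosniowski when $r\ge 7n/8$.

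For tori of small rank we prove the qualitative form of the conjecture, namely that $n$ is bounded in terms of $k$, in two situations. One is that of GKM actions, which includes actions of tori of rank two. The other is that of circle actions whose weights are at most polynomial in $n$. These two bounds are far from linear, and the case of an arbitrary circle action remains open. We explain at the end of the paper where the argument stops.

\section{Background}\label{background}
We collect here the topological facts that we need.

\subsection{Unitary torus actions}
Let $T$ be a compact torus of rank $r\ge 1$, with weight lattice $\Lambda$. A {\em unitary $T$-manifold} is a closed smooth $T$-manifold $M$ with a $T$-invariant complex structure on the bundle $\xi:=TM\oplus\R^{2l}$, for some $l\ge 0$, where $T$ acts trivially on $\R^{2l}$. This structure orients $M$. We always assume that $M$ has dimension $2n>0$ and that the fixed set $M^T$ is finite.

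For $p\in M^T$, the space $T_pM$ is the sum of the non-trivial weight spaces of $\xi_p$, so it is a complex representation of $T$. We identify it with its multiset of weights $V_p$, which has $n$ entries, all non-zero. The {\em sign} $\epsilon_p=\pm1$ compares the complex orientation of $T_pM$ with that of $M$. Equivalently, it compares the complex orientation of $\xi_p^T=\R^{2l}$ with the standard one. If $M$ is connected and the action is effective, then each $V_p$ spans $\Lambda\otimes\R$, and in particular $r\le n$.

The action is called {\em GKM} if the entries of each $V_p$ are pairwise linearly independent, cf. \cite{GKM,GZ}. We do not require equivariant formality.

\subsection{Localization and bordism}\label{loc}
For a multiset of weights $V$, let
\[e(V):=\prod_{a\in V}a\,,\qquad p_j(V):=\sum_{a\in V}a^j\,,\]
viewed as elements of the polynomial ring $H_T^*(\mathrm{pt};\Q)=\mathrm{Sym}(\Lambda\otimes\Q)$. The localization formula of Atiyah--Bott and Berline--Vergne \cite{AB,BV} states that, for $\alpha\in H_T^{2d}(M;\Q)$, we have
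\begin{equation}\label{abbv}
\int_M\alpha=\sum_{p\in M^T}\epsilon_p\,\frac{\alpha|_p}{e(V_p)}\,.
\end{equation}
In particular, the right-hand side vanishes if $d<n$.

We combine the fixed points with equal weights by setting
\[c(V):=\sum_{p\,:\,V_p=V}\epsilon_p\,,\qquad \PP(M):=\{V\,:\,c(V)\ne 0\}\,.\]
Clearly $|\PP(M)|\le|M^T|$.

We call $M$ {\em non-bounding} if it is not the boundary of a compact unitary $T$-manifold. This holds, for instance, if $M$ does not bound after the action is forgotten. By \cite[Theorem~H.4]{GGK}, a unitary $T$-manifold with isolated fixed points bounds if all its equivariant Chern numbers vanish. In view of \eqref{abbv}, it follows that
\[\PP(M)\ne\emptyset\quad\mbox{if $M$ is non-bounding}\,.\]
This is the only way in which the hypothesis is used.

\section{Main result}

We begin with the conjecture that motivates this work.

\begin{conj}[Kosniowski \cite{Ko}]\label{kos}
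There is a constant $\gamma>0$ such that every non-bounding unitary $S^1$-manifold of dimension $2n$ with isolated fixed points has more than $\gamma n$ of them.
\end{conj}

Kosniowski suggested the value $\gamma=1/2$. Suppose that the circle action extends to an action of a torus $T$ preserving the unitary structure. Then $M^T=M^{S^1}$, because $T$ is connected and permutes the finite set $M^{S^1}$. Moreover, $M$ is non-bounding as a $T$-manifold. Thus, results about tori give cases of Conjecture~\ref{kos}.

We now isolate the combinatorial structure on which our proofs are based.

\begin{defi}\label{defmod}
Let $V\ne V'$ be multisets of $n$ non-zero vectors in a real vector space. A vector $w\ne0$ is a {\em modulus} of the pair $(V,V')$ if every coset of $\Z w$ contains equally many entries of $V$ and of $V'$.

A {\em weight system} is a non-empty finite set $\PP$ of such multisets with the following property: for every $V\in\PP$ and every entry $w$ of $V$, there is $V'\in\PP\setminus\{V\}$ such that $w$ is a modulus of $(V,V')$.
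\end{defi}

Congruences between the weights at different fixed points are classical. The point of the next statement is that $V'$ can be chosen different from $V$, and among the multisets which survive the cancellation of signs.

\begin{prop}\label{system}
If $M$ is non-bounding, then $\PP(M)$ is a weight system.
\end{prop}

\begin{proof}
Let $V\in\PP(M)$, let $w$ be an entry of $V$, and let $K\subset T$ be the kernel of the character $w$. The character group of $K$ is $\Lambda/\Z w$. The isomorphism class of the $K$-module $\xi_x$ is locally constant on $M^K$. Let $N$ be the union of the components of $M^K$ on which it is the class of $V\oplus\C^l$. Then $N$ is $T$-stable, and it contains a fixed point $p$ exactly when $V_p$ and $V$ are isomorphic as $K$-modules.

We have $\xi^K|_N=TN\oplus\R^{2l}$. So $N$ is a unitary $T$-manifold, and its fixed points have the same signs as in $M$. Its dimension is twice the number of entries of $V$ in $\Z w$, which is positive. Applying \eqref{abbv} to the class $1$ on $N$, we obtain
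\[\sum_{V'\,:\,V'|_K\cong V|_K}\frac{c(V')}{e\big((V')^K\big)}=0\,.\]
The term $V'=V$ is non-zero, so some other term is non-zero as well.
\end{proof}

\begin{example}\label{cpn}
For the standard action on $\C P^n$ we have $V_i=\{a_j-a_i\,:\,j\ne i\}$, where $0\le i\le n$. The entry $a_j-a_i$ is a modulus of $(V_i,V_j)$. Here each pair accounts for one entry of $V_i$, and there are $n+1$ fixed points.
\end{example}

\begin{example}\label{s6}
For the action of a maximal torus of $G_2$ on $S^6$ we have $V=\{a,b,-a-b\}$ and $V'=-V$. All three entries of $V$ are moduli of the same pair.
\end{example}

A linear bound would be immediate if a pair could only account for boundedly many entries. The next example shows that this is not so.

\begin{example}\label{cube}
Let $b,w_1,\ldots,w_d$ be generic vectors. Let $V$ consist of $w_1,\ldots,w_d$ and the vectors $b+\sum_{i\in I}w_i$ with $|I|$ even, and define $V'$ in the same way with $|I|$ odd. Then every $w_i$ is a modulus of $(V,V')$.
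\end{example}

In this example, however, many further entries appear, and they must be moduli of other pairs. By keeping track of this effect, we obtain the following theorem.

\begin{theo}\label{mainthm}
Let $M$ be a non-bounding unitary $T$-manifold of dimension $2n$ with exactly $k$ fixed points. In parts {\rm (1)} and {\rm (2)}, assume that $M$ is connected and that $T$, of rank $r$, acts effectively.
\begin{enumerate}
\item[{\rm (1)}] We have
\[k>1+\frac{r}{4+2\log_2(n/r)}\,.\]
\item[{\rm (2)}] We have $k\ge n+1-4(n-r)$. If any four or fewer weights at each fixed point are linearly independent, then $k\ge n+1$.
\item[{\rm (3)}] If at each fixed point at most $h$ distinct weights lie on any line through the origin, then
\[n\le(5hk)^{2k}\,.\]
\item[{\rm (4)}] Let $T=S^1$, let all weights be at most $W$ in absolute value, and let $\tau$ be the largest number of positive divisors of an integer in $[1,2W]$. Then
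\[n\le(12k\tau)^{2^k}\,.\]
\end{enumerate}
\end{theo}

The first two parts give Conjecture~\ref{kos} in the presence of a large torus.

\begin{cor}
Let $0<\varepsilon\le1$. Conjecture {\rm \ref{kos}} holds, with $\gamma=\varepsilon/(4+2\log_2(1/\varepsilon))$, for connected manifolds on which the action extends to an effective unitary action of a torus of rank at least $\varepsilon n$. If $\varepsilon\ge7/8$, then it holds with $\gamma=1/2$.
\end{cor}

The last two parts require no large torus.

\begin{cor}
Fix $k$.
\begin{enumerate}
\item[{\rm (1)}] A non-bounding unitary GKM manifold with $k$ fixed points has dimension at most $2(5k)^{2k}$.
\item[{\rm (2)}] For each $A>0$, there are only finitely many $n$ for which a non-bounding unitary $S^1$-manifold of dimension $2n$ has exactly $k$ fixed points and all its weights at most $n^A$ in absolute value.
\end{enumerate}
\end{cor}

\begin{proof}
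For (1), take $h=1$. For (2), recall that $\tau=O(W^\eta)$ for every $\eta>0$ \cite[Theorem~315]{HW}, and choose $\eta$ with $2^kA\eta<1$.
\end{proof}

\begin{rems}
(1) For $r=n$, Theorem~\ref{mainthm}~(2) recovers the bound of \cite{Da}, which is attained in Example~\ref{cpn}. For $r=n-1$, the case of \cite{WM}, it gives $k\ge n-3$.

(2) The bound in Theorem~\ref{mainthm}~(3) depends neither on the rank nor on the size of the weights. Thus, if $k$ stays bounded while $n$ grows, then more and more distinct weights at some fixed point must be proportional to one another.
\end{rems}

\section{Proofs}

We first prove the two linear bounds, and then turn to parts (3) and (4), which share a common induction. For a pair $V\ne V'$ as in Definition~\ref{defmod}, we use the following notation:
\begin{itemize}
\item $\delta(a)$ is the multiplicity of the vector $a$ in $V$ minus its multiplicity in $V'$;
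\item $D=D(V,V')$ is the support of $\delta$;
\item $E=E(V,V')$ is the set of distinct entries of $V$ that are moduli of $(V,V')$.
\end{itemize}
We call $a\in D$ {\em positive} or {\em negative} according to the sign of $\delta(a)$. Points of both kinds exist. Positive points are entries of $V$, and negative points are entries of $V'$. If $w$ is a modulus, then $\delta$ sums to zero over each coset of $\Z w$, and so
\begin{equation}\label{star}
\mbox{for every $a\in D$, the coset $a+\Z w$ contains a point of $D$ of the opposite sign.}
\end{equation}

\begin{lem}\label{lemcube}
Let $w_1,\ldots,w_d$ be linearly independent moduli of $(V,V')$, with $d\ge1$. Every coset of $\Z w_1+\ldots+\Z w_d$ which meets $D$ contains at least $2^{d-1}$ positive points.
\end{lem}

\begin{proof}
For $d=1$ this follows from \eqref{star}. Let $d>1$, and let $a\in D$ lie in the given coset. By \eqref{star}, there is a point $b\ne a$ of $D$ in $a+\Z w_d$. The points $a$ and $b$ lie in different cosets of $\Z w_1+\ldots+\Z w_{d-1}$, and by induction each of these contains at least $2^{d-2}$ positive points.
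\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{mainthm} (1)}]
Write $\PP(M)=\{V,V_1,\ldots,V_m\}$, so that $1\le m\le k-1$. Let $L_i$ be the real span of $E(V,V_1)\cup\ldots\cup E(V,V_i)$, with $L_0=0$, and let $d_i:=\dim L_i/L_{i-1}$. By Proposition~\ref{system}, the space $L_m$ contains every entry of $V$. Hence $d_1+\ldots+d_m=r$.

Let $N_i$ be the number of cosets of $L_i$ which meet $V$. Then $N_0\le n$ and $N_m=1$. We claim that
\begin{equation}\label{drop}
N_{i-1}-N_i\ge 2^{d_i-1}-1\,.
\end{equation}
This is clear if $d_i=0$. Otherwise, choose $d_i$ elements of $E(V,V_i)$ which are linearly independent modulo $L_{i-1}$. Lemma~\ref{lemcube} gives $2^{d_i-1}$ distinct entries of $V$ in one coset of the lattice that they generate. This lattice lies in $L_i$ and meets $L_{i-1}$ only in $0$. So these entries are pairwise distinct modulo $L_{i-1}$ and all equal modulo $L_i$, which proves \eqref{drop}.

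Put $x:=r/m$. Summing \eqref{drop} and using convexity, we find $n>m(2^{x-1}-1)$, that is,
\begin{equation}\label{xineq}
2^{x-1}<1+\frac{xn}{r}\,.
\end{equation}
Suppose that $x\ge4+2\log_2(n/r)$. Then $x\ge4$, so $2^{x/2}\ge x$, and
\[2^{x-1}=2\cdot2^{x/2}\cdot2^{x/2-2}\ge\frac{2xn}{r}\ge1+\frac{xn}{r}\,.\]
This contradicts \eqref{xineq}. Therefore $k-1\ge m>r/(4+2\log_2(n/r))$.
\end{proof}

We call an entry of $V$ {\em free} if it does not lie in the span of three or fewer of the other entries.

\begin{lem}\label{lemfree}
If a free entry $w$ of $V$ is a modulus of $(V,V')$, then no other entry of $V$ is a modulus of this pair.
\end{lem}

\begin{proof}
Suppose that another entry $w'$ is a modulus. As $w$ is free, the vectors $w$ and $w'$ are linearly independent. Let $a:=w$ if $w$ is a positive point, and otherwise let $a$ be any positive point. Using \eqref{star} twice, we find a negative point $b=a+cw$ and a positive point $a'=b+c'w'$, where $c$ and $c'$ are non-zero integers.

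If $a=w$, then $1+c\ne0$ because $b\ne0$. Thus $a'=(1+c)w+c'w'$ is an entry of $V$ different from $w$, and $w$ lies in the span of $a'$ and $w'$. If $w$ is not a positive point, then $a$ and $a'$ are entries different from $w$, and $cw=a'-a-c'w'$. In both cases $w$ is not free, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{mainthm} (2)}]
Fix $V\in\PP(M)$. By Proposition~\ref{system} and Lemma~\ref{lemfree}, the number of free entries of $V$ is at most $k-1$. This proves the second statement.

The linear relations among the entries of $V$ form a subspace of $\R^n$ of dimension $n-r$. Call a relation {\em short} if it involves at most four entries. The span of the short relations has a basis consisting of at most $n-r$ short relations. An entry which is not free is involved in some short relation, and hence in some element of this basis. So at most $4(n-r)$ entries are not free, and the first statement follows.
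\end{proof}

We now turn to parts (3) and (4). The first step reduces them to bounding the number of distinct weights. It uses a Vandermonde argument of the kind applied to characteristic classes in \cite{PT,LL}.

\begin{lem}\label{lemdistinct}
If every member of $\PP(M)$ has at most $s$ distinct entries, then $n\le2ks$.
\end{lem}

\begin{proof}
Fix $V\in\PP(M)$, and let $V'$ be another member. Choose a linear form which takes distinct values on $D=D(V,V')$. Since the corresponding Vandermonde matrix is invertible, the polynomials $\sum_{a\in D}\delta(a)a^j$ with $0\le j<|D|$ cannot all vanish. The one with $j=0$ does vanish. So there is $j=j(V')$ with $1\le j<2s$ and $p_j(V)\ne p_j(V')$.

Let $p_j(\xi)\in H_T^{2j}(M;\Q)$ be the $j$-th power sum of the equivariant Chern roots of $\xi$. It restricts to $p_j(V_p)$ at a fixed point $p$. Consider the class
\[\alpha:=\prod_{V'\in\PP(M)\setminus\{V\}}\big(p_{j(V')}(\xi)-p_{j(V')}(V')\big)\,.\]
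After we combine the fixed points with equal weights in \eqref{abbv}, only one term remains:
\[\int_M\alpha=\frac{c(V)}{e(V)}\prod_{V'\in\PP(M)\setminus\{V\}}\big(p_{j(V')}(V)-p_{j(V')}(V')\big)\ne0\,.\]
Hence $n\le\sum_{V'}j(V')\le2ks$.
\end{proof}

From now on the ambient vector space is Euclidean. For $R>0$, we let $\rho_R(V,V')$ be the number of points of $D(V,V')$ of length greater than $R$.

\begin{lem}\label{lemlong}
If $(V,V')$ has a modulus of length $R$, then at least half of the points of $D$ have length at least $R/2$.
\end{lem}

\begin{proof}
Let $w$ be the modulus. A coset of $\Z w$ contains at most one vector of length less than $R/2$. By \eqref{star}, each coset which meets $D$ contains at least two points of $D$.
\end{proof}

The next proposition is the core of the argument. We join the members of a weight system by the edges of a forest, always using the longest entry which is not yet accounted for. Then only a few entries are longer than the current one, and this keeps the two ends of the new edge close to each other.

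\begin{prop}\label{forest}
Let $\PP$ be a weight system with at most $k$ members. Suppose that there are a number $h\ge1$ and a non-negative, non-decreasing function $g$ such that, for all $V\ne V'$ in $\PP$ and all $R>0$, we have
\begin{align}
|E(V,V')|&\le h\,|D(V,V')|\,,\label{hyp1}\\
\big|\{w\in E(V,V')\,:\,|w|\ge R/2\}\big|&\le g\big(\rho_R(V,V')\big)\,.\label{hyp2}
\end{align}
Put $H:=hk$, and define
\[\omega_0:=0\,,\qquad\omega_{j+1}:=\omega_j+4k\,g(2H\omega_j)\,.\]
Then every member of $\PP$ has at most $H\omega_{k-1}$ distinct entries.
\end{prop}

\begin{proof}
For a forest $F$ with vertex set $\PP$, let $\Omega(F)$ be the union of the sets $D(V,V')$ over the edges $\{V,V'\}$ of $F$. The multiplicity of a vector outside $\Omega(F)$ is constant on each tree of $F$. Therefore
\begin{equation}\label{intree}
D(V,V')\subset\Omega(F)\quad\mbox{whenever $V$ and $V'$ lie in the same tree.}
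\end{equation}
Let $F$ be a forest with $j$ edges and $|\Omega(F)|\le\omega_j$. For $j=0$, the forest without edges has this property.

Call an entry $w$ of $V$ {\em external} if $w\in E(V,V')$ for some $V'$ in a different tree. Any other entry of $V$ belongs to $E(V,V')$ for some $V'$ in the same tree, since $\PP$ is a weight system. By \eqref{hyp1} and \eqref{intree}, each member has at most $H\omega_j$ distinct entries which are not external. If there are no external entries, we are done, because $j\le k-1$.

Otherwise, choose an external entry $w$ of maximal length $R$, the maximum being taken over all members of $\PP$. Say $w\in E(V,V')$, with $V$ and $V'$ in different trees. No entry longer than $R$ is external, so each member has at most $H\omega_j$ distinct entries longer than $R$. It follows that $\rho_R\le2H\omega_j$ for every pair of members.

By \eqref{hyp2} and the definition of a weight system, each member then has at most $k\,g(2H\omega_j)$ distinct entries of length at least $R/2$. So $D(V,V')$ has at most $2k\,g(2H\omega_j)$ points of length at least $R/2$, and Lemma~\ref{lemlong} gives
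\[|D(V,V')|\le4k\,g(2H\omega_j)\,.\]
By adding the edge $\{V,V'\}$ to $F$, we obtain a forest $F'$ with $j+1$ edges and $|\Omega(F')|\le\omega_{j+1}$. A forest on $\PP$ has at most $k-1$ edges, so this procedure terminates.
\end{proof}

It remains to establish \eqref{hyp1} and \eqref{hyp2} in the two situations of the theorem. The first part of the next lemma, and the use of supporting lines in the second, go back to the work of R\'enyi and Heppes on recovering a finite set from its projections \cite{Re,He}.

\begin{lem}\label{lemplane}
Let $V\ne V'$ be multisets of $n$ non-zero vectors in the Euclidean plane, let $R>0$, and put $\rho:=\rho_R(V,V')$.

{\rm (1)} The moduli of $(V,V')$ lie on at most $|D|-1$ lines through the origin.

{\rm (2)} The moduli of length at least $R/2$ lie on at most $2\rho+12$ lines through the origin.
\end{lem}

\begin{proof}
Fix a point $a\in D$. By \eqref{star}, every modulus is proportional to $b-a$ for some $b\in D\setminus\{a\}$. This proves (1).

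For (2), let $D_0$ be the set of points of $D$ of length at most $R$. If $D_0$ is empty, then $|D|=\rho$ and we apply (1). Otherwise, let $C$ be the convex hull of $D_0$. For each line to be counted, choose a modulus $w$ on it with $|w|\ge R/2$. Then choose a point $a\in D_0$ which maximizes a non-zero linear form vanishing on $w$, so that $a+\R w$ is a supporting line of $C$. By \eqref{star}, this line contains a point $b\in D$ with $|b-a|\ge R/2$.

If $b\in D_0$, then the segment $[a,b]$ lies in the boundary of $C$. Segments arising from different lines are not parallel, so any two share at most one point. As $C$ is contained in a disc of radius $R$, its boundary has length at most $2\pi R$. Hence this case occurs for at most $\lfloor4\pi\rfloor=12$ lines.

If $b\notin D_0$, then $b\notin C$, and at most two supporting lines of $C$ pass through $b$. There are $\rho$ possible points $b$, so this case occurs for at most $2\rho$ lines.
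\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{mainthm} (3)}]
A generic linear map $\Lambda\otimes\R\to\R^2$ sends the finitely many weights of $M$ to non-zero vectors, distinct weights to distinct vectors, and non-proportional weights to non-proportional vectors. If $w$ is a modulus of a pair and also a weight, then its image is a modulus of the image pair. So the image of $\PP(M)$ is a weight system in the plane. Each of its members has as many distinct entries as before, and at most $h$ of them on a line through the origin.

By Lemma~\ref{lemplane}, Proposition~\ref{forest} applies with $g(\rho)=h(2\rho+12)$. The recursion becomes
\[\omega_{j+1}=(1+16H^2)\,\omega_j+48H\,.\]
Thus $\omega_{j+1}+3\le17H^2(\omega_j+3)$, and so $\omega_{k-1}\le3(17H^2)^{k-1}$. Lemma~\ref{lemdistinct} now gives
\[n\le2kH\omega_{k-1}\le6H^2(17H^2)^{k-1}\le(5H)^{2k}\,.\qedhere\]
\end{proof}

For circle actions we replace the convex hull by a Hankel determinant. We rely on the classical observation, which underlies Prony's method, that a sum of $\rho$ geometric sequences has Hankel matrices of rank at most $\rho$.

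\begin{lem}\label{lemcircle}
Let $V\ne V'$ be multisets of $n$ non-zero integers in $[-W,W]$, and let $\tau$ be as in Theorem {\rm \ref{mainthm} (4)}. Let $R>0$, and put $\rho:=\rho_R(V,V')$.

{\rm (1)} We have $|E|\le2\tau|D|$.

{\rm (2)} At most $8\tau(\rho+1)^2$ elements of $E$ have absolute value at least $R/2$.
\end{lem}

\begin{proof}
Fix $a\in D$. By \eqref{star}, every element of $E$ divides $b-a$ for some $b\in D\setminus\{a\}$. Each such difference has at most $2\tau$ divisors of either sign. This proves (1).

For (2), consider the Laurent polynomials
\[A(t):=\sum_{|a|\le R}\delta(a)\,t^a\,,\qquad B(t):=\sum_{|a|>R}\delta(a)\,t^a\,.\]
The second one has $\rho$ terms. If the first has at most $\rho$ terms, then $|D|\le2\rho$ and we apply (1). So assume that $A$ has more than $\rho$ terms, and let
\[\Delta(t):=\det\big(A(t^{i+j+1})\big)_{0\le i,j\le\rho}\,.\]
By the Cauchy--Binet formula, we have
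\[\Delta(t)=\sum_{a_0<\ldots<a_\rho}\ \prod_{i=0}^{\rho}\delta(a_i)\,t^{a_i}\prod_{i<j}(t^{a_j}-t^{a_i})^2\,,\]
where the $a_i$ run over the exponents of $A$. The highest exponent in a summand is $\sum_j(2j+1)a_j$. It is maximal only when the $a_i$ are the $\rho+1$ largest exponents of $A$, so $\Delta\ne0$. Expanding the determinant shows that all exponents of $\Delta$ are at most $R(\rho+1)^2$ in absolute value. Hence $\Delta$ has at most $2R(\rho+1)^2$ zeros in $\C^*$.

Now let $w\in E$ and $\zeta^w=1$. Since $w$ is a modulus, we have $A(\zeta^m)=-B(\zeta^m)$ for every integer $m$. The matrix $\big(B(\zeta^{i+j+1})\big)_{0\le i,j\le\rho}$ is a sum of $\rho$ matrices of rank one, so $\Delta(\zeta)=0$. In particular, $\Delta$ vanishes at the $\varphi(|w|)$ primitive roots of unity of order $|w|$. If $|w|\ge R/2$, then
\[\frac R2\le|w|=\sum_{d\mid w,\ d>0}\varphi(d)\le\tau\,\varphi(|w|)\,.\]
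Each value of $|w|\ge R/2$ thus contributes at least $R/(2\tau)$ zeros, and different values contribute different zeros. There are therefore at most $4\tau(\rho+1)^2$ such values, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{mainthm} (4)}]
By Lemma~\ref{lemcircle}, Proposition~\ref{forest} applies to $\PP(M)$ with $h=2\tau$ and $g(\rho)=4h(\rho+1)^2$. Put $x_j:=2H\omega_j+1$. Then $x_0=1$, and
\[x_{j+1}=x_j+32H^2x_j^2\le33H^2x_j^2\,.\]
By induction, $33H^2x_j\le(33H^2)^{2^j}$. Lemma~\ref{lemdistinct} now gives
\[n\le2kH\omega_{k-1}\le kx_{k-1}\le(33H^2)^{2^{k-1}}\le(6H)^{2^k}\,,\]
and $6H=12k\tau$.
\end{proof}

\begin{rem}
Our method does not bound $n$ in terms of $k$ alone for arbitrary circle actions. The obstacle is \eqref{hyp1}. In the GKM case, a non-zero difference of two weights is a multiple of at most one weight at a given fixed point. An integer, on the other hand, can be divisible by arbitrarily many weights, and this is why $\tau$ enters Theorem~\ref{mainthm}~(4). Nor does the method give a linear bound for GKM actions of small rank, since each of the up to $k-1$ steps in Proposition~\ref{forest} costs a factor polynomial in $k$.
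\end{rem}

\end{document}
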